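\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype,amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\bits}{\{-1,1\}}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\HH}{\mathsf H}
\newcommand{\I}{\mathsf I}
\newcommand{\D}{\mathsf D}
\newcommand{\cS}{\mathcal S}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Inf}{Inf}
\newcommand{\wh}[1]{\widehat{#1}}
\newcommand{\eps}{\varepsilon}
\title[Fourier entropy of threshold functions under product measures]{Fourier entropy of threshold functions:\\ all product measures and the optimal leading constant}
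\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
We prove that every linear threshold function satisfies the strengthened Fourier entropy--influence inequality of O'Donnell and Tan under every product measure. The constant is $14$, which is within a factor of two of the best possible. This answers a question of Shmalo and gives the entropy--influence inequality for all read-once formulas over weighted threshold gates. On the uniform cube we lower the constant for threshold functions from $8.937$ to $6$. We also show that their entropy is at most $4+o(1)$ times their influence when the ratio of influence to variance tends to infinity, and the coefficient $4$ is optimal. All these results hold for regular Boolean functions. The product-measure bound extends, with a logarithmic loss, to Boolean combinations and to unions with bounded overlap. The proofs use an induction on restrictions, the gaps of the spectral sample, and the LYM inequality.
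\end{abstract}
\maketitle

\section{Introduction}

Let $\mu$ be a product measure on $\bits^n$, with means $\eta_i=\E x_i\in(-1,1)$ and variances $\sigma_i^2=1-\eta_i^2$. A Boolean function $f:\bits^n\to\bits$ has the orthonormal expansion
\[
 f(x)=\sum_{S\subseteq[n]}\wh f(S)\prod_{i\in S}\frac{x_i-\eta_i}{\sigma_i}.
\]
Its \emph{spectral sample} is the random set $\cS$ with $\P(\cS=S)=\wh f(S)^2$. We write $\log$ for the binary logarithm and $\ln$ for the natural one, and put
\[
 \I_\mu(f)=\E|\cS|,\qquad
 \Delta_\mu(f)=\I_\mu(f)-\Var_\mu(f),\qquad
 \HH^+_\mu(f)=\sum_{S\ne\varnothing}\wh f(S)^2\log\frac{\prod_{i\in S}\sigma_i^2}{\wh f(S)^2}.
\]
For the uniform measure we drop the subscript and let $\HH(f)$ be the Shannon entropy of $\cS$.

Friedgut and Kalai \cite{FK96} conjectured that the ratio $\HH(f)/\I(f)$ is bounded over all nonconstant Boolean functions. This is the Fourier entropy--influence (FEI) conjecture. Following O'Donnell and Tan \cite{OT13}, we call the inequality $\HH^+_\mu(f)\le C\Delta_\mu(f)$ \emph{FEI+ with constant $C$}. This stronger form is preserved by read-once composition if each gate satisfies it under the law of its inputs. That law is usually biased, even when the original variables are uniform.

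A linear threshold function is the sign of an affine function with arbitrary real coefficients. Such functions belong to a larger class. We call $f$ \emph{regular} if, after reversing some coordinates and renumbering, $f$ is nondecreasing and
\begin{equation}\label{eq:regular}
 f(x_{j=1,\,i=-1})\ge f(x_{j=-1,\,i=1})\qquad\text{for all $j<i$ and all $x$}.
\end{equation}
The numbering is a \emph{desirability order}, and the coordinates $j<i$ are the \emph{predecessors} of $i$. For a threshold function, sort the coefficients by decreasing absolute value.

Shmalo \cite{Sh26} proved FEI for regular functions on the uniform cube. Under general product measures he proved FEI+ for threshold functions with equal weights, with constant $744$. He asked whether an absolute constant exists for arbitrary weights \cite[Section~9.2]{Sh26}. We show that it does.

\begin{mainthm}\label{thm:A}
Every regular Boolean function $f$, and in particular every linear threshold function, satisfies
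\[
 \HH^+_\mu(f)\le14\bigl(\I_\mu(f)-\Var_\mu(f)\bigr)
\]
under every product measure $\mu$. The same inequality holds for every read-once formula with regular gates. On the uniform cube every such formula satisfies $\HH(f)\le14\,\I(f)$.
\end{mainthm}

The formulas may have any depth, fan-in and intermediate biases; in \cite{Sh26} the inputs of a weighted gate had to be balanced. The constant cannot be smaller than $2+4/\ln2>7.77$, as a conjunction of two strongly biased bits shows \cite[Lemma~7.5]{Sh26}.

Our second theorem concerns the best constant on the uniform cube. Let $\Inf_i(f)$ be the probability that coordinate $i$ is pivotal, and put
\[
 \D(f)=\sum_i\min\{\Inf_i(f),1-\Inf_i(f)\}\le\I(f).
\]
The main theorem of \cite{Sh26} gives $\HH(f)\le8.937\,\D(f)$ for regular $f$. If $p\le1/2$ is the probability of the rarer value of $f$, write $\I_0(f)=2p\log(1/p)$. The edge-isoperimetric inequality states that $\I(f)\ge\I_0(f)$.

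\begin{mainthm}\label{thm:B}
Every nonconstant regular Boolean function on the uniform cube satisfies
\begin{equation}\label{eq:six}
 \HH(f)\le6\,\D(f)
\end{equation}
and, for an absolute constant $C$,
\begin{equation}\label{eq:four}
 \HH(f)\le4\,\I(f)-\frac{\I(f)-\I_0(f)}6
   +C\,\I(f)^{2/3}\Var(f)^{1/3}\log\frac{2\,\I(f)}{\Var(f)}.
\end{equation}
Hence $\HH(f)\le(4+o(1))\I(f)$ as $\I(f)/\Var(f)\to\infty$. The coefficient $4$ is optimal, already for linear threshold functions.
\end{mainthm}

The limit covers both $\Var(f)\to0$ and $\I(f)\to\infty$. In that limit, \eqref{eq:four} allows $\HH/\I$ to approach $4$ only if $\I/\I_0\to1$. Hod \cite{Hod17} showed that no constant below $6.4547$ is valid for all monotone functions. By \eqref{eq:six}, threshold functions are therefore not extremal for the FEI conjecture.

The proof of Theorem~\ref{thm:A} also handles regular functions that share variables and have different orders and orientations.

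\begin{mainthm}\label{thm:C}
Let $\mu$ be a product measure and $m,k\ge1$. If $f=F(h_1,\dots,h_m)$, where $F$ is any Boolean function and each $h_\ell$ is regular, then
\begin{equation}\label{eq:comb}
 \HH^+_\mu(f)\le(14+3\log m)\,\Delta_\mu(f).
\end{equation}
If $f$ is a union or an intersection of any number of regular functions, and each variable is relevant to at most $k$ of them, then
\begin{equation}\label{eq:union}
 \HH^+_\mu(f)\le(17+3\log k)\,\Delta_\mu(f).
\end{equation}
\end{mainthm}

The corresponding FEI+ constants in \cite{Sh26}, proved there for the uniform measure, are $45.84+17.6\log m$ and $132+23.6\log k$.

\subsection{Earlier work}

FEI is known for symmetric functions by the work of O'Donnell, Wright and Zhou \cite{OWZ11}, and for read-once formulas of bounded arity by that of O'Donnell and Tan \cite{OT13}. Wan, Wright and Wu \cite{WWW14} recast it as a coding problem for the spectral sample. For threshold functions, an $O(\sqrt n)$ entropy bound appears in \cite{CKLS16}, and random weights are treated in \cite{CKKLS18}. Bounds for general functions that lose logarithmic factors are due to Kelman, Kindler, Lifshitz, Minzer and Safra \cite{KKLMS20} and to Han \cite{Han25}. Paraashar and Saurabh \cite{PS26} recently bounded the entropy in terms of the approximate spectral norm.

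The closest work is \cite{Sh26}, and we use three of its ideas. The first is that the pivotal sets of a regular function are antichains, so that Sperner's theorem constrains the spectral sample. The second is to divide a pivotal set among the component functions. The third is the path inequality \eqref{eq:path} for unions.

The plan of proving FEI by fixing one well-chosen coordinate at a time is set out, for the uniform measure, by Gonz\'alez, MacManus and Pereyra \cite{GMP26}; see also \cite[Remark~3.1]{Han25}. We carry it out for $\HH^+_\mu$ and find the coordinate by averaging. Sperner bounds for product measures were obtained from Bernoulli decompositions by Aizenman, Germinet, Klein and Warzel \cite{AGKW09} and sharpened by Yehuda and Yehudayoff \cite{YY25}.

\subsection{The argument}

Fixing coordinate $i$ lowers $\Delta_\mu$ by $\sigma_i^2$ times the variance of the $i$th derivative. The decrease in $\HH^+_\mu$ carries the same factor $\sigma_i^2$, with no logarithm of the bias. What remains compares the Fourier coefficients of the derivative with those of $f$. It is small on average if $i$ can be guessed from the rest of the spectral sample. For a regular function the guess is that $i$ closely follows another element of the sample, or the start of the order, with distances measured in variance.

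For Theorem~\ref{thm:B} we encode the spectral sample directly. There are two costs: the rarity of the event $\cS\ne\varnothing$, and the positions of the elements of $\cS$. The LYM inequality shows that they cannot both be maximal. The first is largest when pivotal points lie near the top of the cube, and the second when they lie near its middle layer.

\section{Fourier and entropy preliminaries}\label{sec:prelim}

We refer to \cite{OD14} for background. Let $d_if=(f(x_{i=1})-f(x_{i=-1}))/2$ and $\alpha_i=\P(d_if\ne0)$. Write $\E_R$ for the average over the coordinates in $R$. Then $f=\E_{\{i\}}f+(x_i-\eta_i)d_if$, and so
\[
 \wh f(T\cup\{i\})=\sigma_i\,\wh{d_if}(T)\quad(i\notin T),
 \qquad \I_\mu(f)=\sum_i\sigma_i^2\alpha_i.
\]
An \emph{$R$-fiber} is a subcube obtained by fixing the coordinates outside $R$. If $g$ takes values in $\{0,\pm1\}$ and its support has measure at most $\delta$ in every $R$-fiber, then
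\begin{equation}\label{eq:avoid}
 \sum_{T\cap R=\varnothing}\wh g(T)^2=\E(\E_Rg)^2\le\delta\,\E g^2.
\end{equation}
Put $\psi(t)=t^2\ln t^2$, with $\psi(0)=0$.

\begin{lemma}[One-coordinate estimate]\label{lem:taylor}
Let $\xi$ be a random variable with mean zero, variance $\sigma^2$ and $|\xi|\le2$. For real $a$ and $d\ne0$,
\[
 \E\psi(a+\xi d)-\psi(a)-\sigma^2\psi(d)
 \le\sigma^2d^2\left[3+2\ln\left(\frac{|a|}{|d|}+\frac23\right)\right].
\]
For $d=0$ the left side is zero.
\end{lemma}
\begin{proof}
The derivative $\psi'$ is locally absolutely continuous, and $\psi''(t)=6+4\ln|t|$. Since $\E\xi=0$, Taylor's formula gives
\[
 \E\psi(a+\xi d)-\psi(a)
 =d^2\,\E\left[\xi^2\left(3+2\int_0^12(1-s)\ln|a+s\xi d|\,ds\right)\right].
\]
We have $|a+s\xi d|\le|a|+2s|d|$, and the density $2(1-s)$ has mean $1/3$. By concavity the integral is at most $\ln(|a|+2|d|/3)$. Now subtract $\sigma^2\psi(d)$.
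\end{proof}

In the following criterion, $\pi_i(T)$ is the weight given to the guess that $i$ is the element missing from $T$. Terms with a zero Fourier coefficient are omitted.

\begin{proposition}[Restriction criterion]\label{prop:criterion}
Let $\mathcal C$ be a class of Boolean functions closed under fixing a coordinate, and let $L,K\ge0$. Suppose that for every $f\in\mathcal C$ and every product measure there are numbers $\pi_i(T)\in[0,1]$, defined for $i\notin T$, such that
\begin{align}
 \sum_{T\not\ni i}\wh{d_if}(T)^2\ln\frac1{\pi_i(T)}&\le L\alpha_i\quad\text{for all }i,\label{eq:hit}\\
 \sum_{T\ne\varnothing}\wh f(T)^2\sum_{i\notin T}\sigma_i^2\pi_i(T)&\le K\,\I_\mu(f).\label{eq:budget}
\end{align}
Then every $f\in\mathcal C$ satisfies $(\ln2)\HH^+_\mu(f)\le A\,\Delta_\mu(f)$ under every product measure, where
\[
 A=\max\left\{9.54,\ \ 3+\frac{64}{63}(L+0.13)+2\ln\left(\sqrt{\frac{64K}{63}}+\frac23\right)\right\}.
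\]
\end{proposition}
\begin{proof}
We use induction on $n$ and may assume that $f$ is not constant. Let $f_i$ be the random function obtained by fixing $x_i$ according to its law. Its coefficient at $T\not\ni i$ is $\wh f(T)+\xi_i\wh{d_if}(T)$, where $\xi_i=x_i-\eta_i$. This has second moment $\wh f(T)^2+\wh f(T\cup\{i\})^2$. Therefore
\[
 J_i:=\Delta_\mu(f)-\E\Delta_\mu(f_i)
 =\sigma_i^2\sum_{T\ne\varnothing}\wh{d_if}(T)^2=\sigma_i^2\Var(d_if).
\]
For the same reason, the factors $\prod_{j\in T}\sigma_j^2$ cancel in
\begin{align*}
 X_i&:=(\ln2)\bigl(\HH^+_\mu(f)-\E\HH^+_\mu(f_i)\bigr)\\
 &\phantom{:}=-\sigma_i^2\psi(\E d_if)
   +\sum_{\varnothing\ne T\not\ni i}\Bigl[\E\psi\bigl(\wh f(T)+\xi_i\wh{d_if}(T)\bigr)
   -\psi\bigl(\wh f(T)\bigr)-\sigma_i^2\psi\bigl(\wh{d_if}(T)\bigr)\Bigr].
\end{align*}
By the induction hypothesis, it suffices to find one $i$ with $X_i\le AJ_i$.

Let $V\subseteq[n]$ have $J=\sum_{i\in V}J_i>0$. For $0<\pi\le1$ and $t\ge0$,
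\[
 2\ln(t+2/3)\le\ln(1/\pi)+2\ln(\sqrt\pi\,t+2/3).
\]
Apply Lemma~\ref{lem:taylor} and this inequality to each term of $X_i$. Then apply Jensen's inequality and Cauchy--Schwarz with the probability weights $\sigma_i^2\wh{d_if}(T)^2/J$, where $i\in V$ and $T\ne\varnothing$. For any choice of the numbers $\pi_i(T)\in[0,1]$, this yields
\begin{equation}\label{eq:average}
\begin{split}
 \sum_{i\in V}X_i\le{}&\sum_{i\in V}\sigma_i^2\left[-\psi(\E d_if)
     +\sum_{T\not\ni i}\wh{d_if}(T)^2\ln\frac1{\pi_i(T)}\right]\\
 &+J\left[3+2\ln\left(\sqrt{B/J}+\frac23\right)\right],
\end{split}
\end{equation}
where $B=\sum_{i\in V}\sigma_i^2\sum_{\varnothing\ne T\not\ni i}\pi_i(T)\wh f(T)^2$. Note also that $|\E d_if|\le\alpha_i$, so $\Var(d_if)\ge\alpha_i(1-\alpha_i)$.

\emph{Case 1: some $\alpha_i\ge1/64$.} If $J_i=0$, then $d_if$ is the constant $1$ or $-1$, and $X_i=0$. Otherwise take $V=\{i\}$ and replace $\pi_i$ by the constant $1$. With $t=|\E d_if|$,
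\[
 -\psi(t)\le2(t-t^2)\le2\Var(d_if).
\]
Write $\E_{\{i\}}f=g+\eta_id_if$, where $g=(f(x_{i=1})+f(x_{i=-1}))/2$. Since $\E g^2=1-\alpha_i\le64\Var(d_if)$, we obtain
\[
 \sqrt{B/J}=\sqrt{\Var(\E_{\{i\}}f)/\Var(d_if)}\le9.
\]
Thus \eqref{eq:average} gives $X_i\le(5+2\ln(29/3))J_i\le9.54\,J_i$.

\emph{Case 2: every $\alpha_i<1/64$.} Take $V=[n]$, so that $J\ge\frac{63}{64}\I_\mu(f)>0$. Here
\[
 -\psi(\E d_if)\le2\alpha_i^2\ln(1/\alpha_i)\le\frac{\ln64}{32}\,\alpha_i\le0.13\,\alpha_i.
\]
Inserting this, \eqref{eq:hit} and \eqref{eq:budget} in \eqref{eq:average} gives $\sum_iX_i\le A\sum_iJ_i$. Hence some $i$ has $X_i\le AJ_i$.
\end{proof}

\section{Antichains and spectral gaps}\label{sec:gaps}

The first lemma is \cite[Lemma~3.1]{Sh26}. We include its short proof.

\begin{lemma}\label{lem:antichain}
Let $h$ be nondecreasing and satisfy \eqref{eq:regular}, and let $R\subseteq[i-1]$. The support of $d_ih$ meets every $R$-fiber in an antichain.
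\end{lemma}
\begin{proof}
Let $y$ be in the support, and let $y'>y$ lie in the same fiber. Choose $j\in R$ with $y_j=-1$ and $y'_j=1$. Then
$h(y'_{i=-1})\ge h(y_{j=1,\,i=-1})\ge h(y_{i=1})=1$, so $d_ih(y')=0$.
\end{proof}

By Sperner's theorem, an antichain in $\bits^q$ has uniform density at most $c_q=2^{-q}\binom q{\lfloor q/2\rfloor}$. The sequence $(c_q)$ is nonincreasing, and
\begin{equation}\label{eq:cq}
 c_{2r-1}=c_{2r}\le\frac1{\sqrt{\pi r}},\qquad
 c_q\le\frac1{\sqrt{q+1}},\qquad
 \sum_{q\ge1}\frac{c_q}q=1+\ln2.
\end{equation}
The first estimate is Wallis' inequality, and the second follows from it. The sum follows from the binomial series and is evaluated in the proof of \cite[Lemma~3.4]{Sh26}.

The next lemma uses the decomposition into fair bits of \cite{AGKW09}, with the computation of \cite[Lemma~6.1]{Sh26}.

\begin{lemma}\label{lem:biased}
An antichain in $\bits^R$ has product measure at most $\bigl(2/\sum_{j\in R}\sigma_j^2\bigr)^{1/2}$.
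\end{lemma}
\begin{proof}
Generate $x_j$ as a fair sign with probability $1-|\eta_j|\ge\sigma_j^2/2$, and as its more likely value otherwise. Let $N$ be the number of fair coordinates. Given the set of fair coordinates, the antichain has probability at most $(N+1)^{-1/2}$. Moreover,
\[
 \E\frac1{N+1}=\int_0^1\E s^N\,ds\le\int_0^1e^{-(1-s)\E N}\,ds\le\frac1{\E N}.
\]
The lemma follows by Cauchy--Schwarz.
\end{proof}

Reversing a coordinate preserves its variance, so Lemma~\ref{lem:biased} holds in every orientation.

Let $h$ be a regular function of the coordinates in $U\subseteq[n]$, and list $U$ in a desirability order. For $T\subseteq[n]$ and $i\in U\setminus T$, define the \emph{gap} $\gamma_i(T)$ as follows. Move backward through the predecessors of $i$, stopping at the first element of $T$ or at the start of the list. Then $\gamma_i(T)$ is the sum of $\sigma_j^2$ over the predecessors $j\notin T$ that were passed. For $m\ge1$ put
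\[
 w_m(x)=\min\bigl\{1,(2m^2/x)^{5/4}\bigr\},\qquad w_m(0)=1.
\]

\begin{lemma}[Gap estimates]\label{lem:gap}
Let $i\in U$. Let $g$ be a $\{0,\pm1\}$-valued function of the coordinates in $[n]\setminus\{i\}$ that vanishes wherever $d_ih$ does. Then, for $0<s\le1$,
\begin{equation}\label{eq:gaptail}
 \sum_{T:\,w_m(\gamma_i(T))<s}\wh g(T)^2\le\frac{s^{2/5}}m\,\E g^2.
\end{equation}
For every $T$ that meets $U$,
\begin{equation}\label{eq:gapcount}
 \sum_{i\in U\setminus T}\sigma_i^2\,w_m(\gamma_i(T))\le22m^2\,|T\cap U|.
\end{equation}
\end{lemma}
\begin{proof}
The sets in \eqref{eq:gaptail} satisfy $\gamma_i(T)>x$, where $x=2m^2s^{-4/5}$. If any exist, they all avoid the shortest interval $R$ immediately preceding $i$ whose total variance exceeds $x$. By Lemmas~\ref{lem:antichain} and~\ref{lem:biased}, we may apply \eqref{eq:avoid} with $\delta=\sqrt{2/x}=s^{2/5}/m$.

For \eqref{eq:gapcount}, split $U\setminus T$ into maximal intervals. There are at most $|T\cap U|+1\le2|T\cap U|$ of them. Within one of them, the real intervals $[\gamma_i(T),\gamma_i(T)+\sigma_i^2)$ are disjoint and have length at most $1$. As $w_m$ is nonincreasing, each maximal interval contributes at most
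\[
 \int_0^\infty w_m\bigl((x-1)_+\bigr)\,dx=1+10m^2\le11m^2.\qedhere
\]
\end{proof}

\section{Regular functions under product measures}\label{sec:product}

Restrictions and negations of regular functions are regular. Both classes in Theorem~\ref{thm:C} are therefore closed under fixing a coordinate, and it remains to choose the weights in Proposition~\ref{prop:criterion}.

Suppose that $f$ is a Boolean function of components $h_\ell$, at most $m$ of which depend on $i$. At each point where $d_if\ne0$, some $d_ih_\ell$ is nonzero. Assign the point to the first such $\ell$. This writes $d_if$ as a sum of at most $m$ functions $g_\ell$ with values in $\{0,\pm1\}$ and disjoint supports, where $g_\ell$ vanishes wherever $d_ih_\ell$ does. In particular,
\begin{equation}\label{eq:pieces}
 \sum_\ell\E g_\ell^2=\alpha_i,\qquad
 \wh{d_if}(T)^2\le m\sum_\ell\wh{g_\ell}(T)^2.
\end{equation}

\subsection{Boolean combinations}

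Let $f=F(h_1,\dots,h_m)$. Let $\gamma_i^\ell$ be the gap in a desirability order of $[n]$ for $h_\ell$, and put
\[
 \pi_i(T)=\max_\ell w_m\bigl(\gamma_i^\ell(T)\bigr).
\]
If $\pi_i(T)<s$, then $T$ occurs in the sum \eqref{eq:gaptail} for every $\ell$. By \eqref{eq:pieces},
\[
 \sum_{T:\,\pi_i(T)<s}\wh{d_if}(T)^2\le s^{2/5}\alpha_i.
\]
Integration against $ds/s$ over $(0,1]$ gives \eqref{eq:hit} with $L=5/2$. Bounding the maximum by a sum and using \eqref{eq:gapcount} gives \eqref{eq:budget} with $K=22m^3$. For these values,
\[
 A\le\max\{9.54,\ 3+2.68+3.38+3\ln m\}<14\ln2+3\ln m.
\]
This proves \eqref{eq:comb}. The case $m=1$ is the first assertion of Theorem~\ref{thm:A}.

\subsection{Unions with bounded overlap}

After a negation we may assume that $f$ is a union, so $f=1$ exactly when some $h_\ell=1$. Let $U_\ell$ be the set of coordinates relevant to $h_\ell$, and put $p_\ell=\P(h_\ell=1)$.

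We first repeat the path argument of \cite[Lemma~5.2]{Sh26} under $\mu$. Draw a point from $\mu$ and resample the coordinates of $U_\ell$ in turn. With probability $\P(f=-1)\,p_\ell$, the path starts with $f=-1$ and ends with $h_\ell=1$. The step at coordinate $j$ takes $f$ from $-1$ to $1$ with probability $\sigma_j^2\alpha_j/4$. Hence $4\P(f=-1)\,p_\ell\le\sum_{j\in U_\ell}\sigma_j^2\alpha_j$. Since $\Var_\mu(f)\le4\P(f=-1)$, summing over $\ell$ gives
\begin{equation}\label{eq:path}
 \Var_\mu(f)\sum_\ell p_\ell\le k\,\I_\mu(f).
\end{equation}

For $i\in U_\ell$, let $\delta_{i\ell}=\P(d_ih_\ell\ne0)$. The derivative $d_ih_\ell$ has a fixed sign, so $\sigma_i\delta_{i\ell}=|\wh{h_\ell}(\{i\})|$. Consequently,
\begin{equation}\label{eq:levelone}
 \sum_{i\in U_\ell}\sigma_i^2\delta_{i\ell}^2\le\Var_\mu(h_\ell)\le4p_\ell.
\end{equation}
Let $\gamma_i^\ell$ be the gap in a desirability order of $U_\ell$, and define
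\[
 \pi_i^\ell(T)=
 \begin{cases}
  w_k(\gamma_i^\ell(T)),&T\cap U_\ell\ne\varnothing,\\
  \min\{1,k^2\delta_{i\ell}^2\},&T\cap U_\ell=\varnothing,
 \end{cases}
 \qquad
 \pi_i(T)=\max_{\ell:\,i\in U_\ell}\pi_i^\ell(T).
\]
An empty maximum is zero; in that case $d_if=0$.

Suppose that $\pi_i^\ell(T)<s\le1$. Then either $w_k(\gamma_i^\ell(T))<s$, or $T$ avoids $U_\ell$ and $\delta_{i\ell}<\sqrt s/k$. The support of $g_\ell$ has measure at most $\delta_{i\ell}$ in every $(U_\ell\setminus\{i\})$-fiber. Thus \eqref{eq:gaptail}, \eqref{eq:avoid} and \eqref{eq:pieces}, with $m=k$, give
\[
 \sum_{T:\,\pi_i(T)<s}\wh{d_if}(T)^2\le(s^{2/5}+s^{1/2})\alpha_i.
\]
So \eqref{eq:hit} holds with $L=9/2$. Next, \eqref{eq:gapcount} and \eqref{eq:levelone} give
\[
 \sum_{i\notin T}\sigma_i^2\pi_i(T)
 \le22k^2\sum_\ell|T\cap U_\ell|+4k^2\sum_\ell p_\ell
 \le22k^3|T|+4k^2\sum_\ell p_\ell.
\]
By \eqref{eq:path}, condition \eqref{eq:budget} holds with $K=26k^3$. Now
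$A\le3+4.71+3.52+3\ln k<17\ln2+3\ln k$, which proves \eqref{eq:union}.

\subsection{Read-once formulas}

We use the composition theorem of O'Donnell and Tan \cite{OT13}, in the form stated in \cite[Corollary~7.2]{Sh26}. Let $f_1,\dots,f_r$ be nonconstant Boolean functions on disjoint sets of variables, each satisfying FEI+ with constant $C$. Suppose that $g$ satisfies FEI+ with constant $C$ under the product law of $(f_1,\dots,f_r)$. Then $g(f_1,\dots,f_r)$ satisfies FEI+ with constant $C$.

In a read-once formula with regular gates, a constant subformula can be absorbed into its parent, which stays regular. Induction on the depth then gives FEI+ with constant $14$. On the uniform cube the empty set contributes at most $(\log e)\Var(f)$ to the entropy, so
\[
 \HH(f)\le14\bigl(\I(f)-\Var(f)\bigr)+(\log e)\Var(f)\le14\,\I(f).
\]
This completes the proof of Theorem~\ref{thm:A}.

\section{Pivotal layers on the uniform cube}\label{sec:layers}

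In this section and the next, the measure is uniform and $f$ is nonconstant, nondecreasing and satisfies \eqref{eq:regular}. Replacing $f(x)$ by $-f(-x)$ if necessary, we assume that $p=\P(f=1)\le1/2$. We write $\I$ and $\I_0$ for $\I(f)$ and $\I_0(f)$, and $v=\Var(f)=4p(1-p)$. Since $\alpha_i=\E[x_if]=\P(i\in\cS)$, condition \eqref{eq:regular} gives
\[
 v\ge\alpha_1\ge\alpha_2\ge\dots\ge\alpha_n.
\]

For $\alpha_i>0$, let $\nu_i$ be the law of $\cS$ conditioned on $i\in\cS$. Let $\langle\cdot\rangle_i$ be the average over the support of $d_if$. Coordinates with $\alpha_i=0$ are omitted from sums weighted by $\alpha_i$. By \eqref{eq:avoid} and Lemma~\ref{lem:antichain},
\begin{equation}\label{eq:sperner}
 \nu_i(\cS\cap R=\varnothing)\le c_{|R|}\qquad\text{for }R\subseteq[i-1].
\end{equation}

To refine this, let $Z_R(x)$ be the number of coordinates of $x$ in $R$ that equal $-1$. For $0\le z\le q$ put
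\[
 \beta_q(z)=2^{-q}\binom qz,\qquad
 \theta_q(z)=\frac{\beta_q(z)}{\beta_q(z)+2\sum_{y<z}\beta_q(y)},\qquad
 b_i=\min_{R\subseteq[i-1]}\bigl\langle\theta_{|R|}(Z_R)\bigr\rangle_i\le1.
\]

\begin{lemma}[Layer inequalities]\label{lem:layers}
For $R\subseteq[i-1]$ with $|R|=q$,
\begin{equation}\label{eq:layeravoid}
 \nu_i(\cS\cap R=\varnothing)\le\bigl\langle\beta_q(Z_R)\bigr\rangle_i.
\end{equation}
Moreover,
\begin{equation}\label{eq:iso}
 \I_0\le\sum_i\alpha_ib_i.
\end{equation}
\end{lemma}
\begin{proof}
Fix an $R$-fiber. Let $\omega_z$ be the fraction of its layer $\{Z_R=z\}$ on which $i$ is pivotal, so that $\E_Rd_if=\sum_z\omega_z\beta_q(z)$ on this fiber. A uniformly random maximal chain has a pivotal point in layer $z$ with probability $\omega_z$. These events are disjoint by Lemma~\ref{lem:antichain}, so $\sum_z\omega_z\le1$. This is Lubell's proof of the LYM inequality \cite{Lubell66}. Cauchy--Schwarz now gives
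\[
 (\E_Rd_if)^2\le\sum_z\omega_z\beta_q(z)^2=\E_R\bigl[d_if\cdot\beta_q(Z_R)\bigr].
\]
Averaging over the fibers and dividing by $\alpha_i$ proves \eqref{eq:layeravoid}.

Let $u=(1+f)/2$. At every point of the chain strictly above a pivotal point, $u=1$ for both values of $x_i$. The proportion of layer $y$ with this property is therefore at least $\sum_{z>y}\omega_z$. Adding the contribution of the pivotal points, we get
\[
 \E_{R\cup\{i\}}u\ge\sum_z\omega_z\left(\frac{\beta_q(z)}2+\sum_{y<z}\beta_q(y)\right)
 =\sum_z\frac{\omega_z\beta_q(z)}{2\theta_q(z)}.
\]
A second application of Cauchy--Schwarz, with $0/0=0$, gives
\begin{equation}\label{eq:fiber}
 \frac{(\E_Rd_if)^2}{\E_{R\cup\{i\}}u}\le2\sum_z\omega_z\beta_q(z)\theta_q(z)
 =2\,\E_R\bigl[d_if\cdot\theta_q(Z_R)\bigr].
\end{equation}

We insert this in the usual entropy proof of the edge-isoperimetric inequality. Put $u_i=\E_{[i]}u$ and $a_i=\E_{[i-1]}d_if$. Then $u_0=u$, $u_n=p$, and $u_{i-1}=u_i+x_ia_i/2$. For $0\le t\le1$,
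\[
 \tfrac12\bigl[(1+t)\log(1+t)+(1-t)\log(1-t)\bigr]\le t^2,
\]
because the left side is a power series in $t^2$ with no constant term and with nonnegative coefficients of sum $1$. Taking $t=a_i/(2u_i)$, we obtain
\[
 p\log\frac1p=\sum_i\E\bigl[u_{i-1}\log u_{i-1}-u_i\log u_i\bigr]\le\frac14\sum_i\E\frac{a_i^2}{u_i}.
\]
The function $(a,u)\mapsto a^2/u$ is convex. Hence, for every $R\subseteq[i-1]$, the mean of $a_i^2/u_i$ is at most the mean of the left side of \eqref{eq:fiber}. Choosing the best $R$ gives $\E[a_i^2/u_i]\le2\alpha_ib_i$, and \eqref{eq:iso} follows.
\end{proof}

The left side of \eqref{eq:iso} enters the entropy as follows.

\begin{lemma}\label{lem:gibbs}
If $Q$ is a positive function on the nonempty subsets of $[n]$ with $\sum_SQ(S)\le1$, then
\[
 \HH(f)\le2\I_0-v\log\frac4e+\sum_{S\ne\varnothing}\wh f(S)^2\log\frac1{Q(S)}.
\]
\end{lemma}
\begin{proof}
Apply Gibbs' inequality to the law of $\cS$ conditioned on $\cS\ne\varnothing$. It remains to bound the entropy of that event, which has probability $v$. We have $(1-v)\log\frac1{1-v}\le v\log e$ and
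\[
 v\log\frac4v=4p(1-p)\log\frac1{p(1-p)}\le4p\log\frac1p=2\I_0.
\]
The inequality is equivalent to $(1-p)\ln(1-p)-p\ln p\ge0$. This expression is concave on $[0,1/2]$ and vanishes at both endpoints.
\end{proof}

For a long block of predecessors, one parameter controls both layer inequalities.

\begin{lemma}[Rarity against sparsity]\label{lem:tradeoff}
Let $B\subseteq[i-1]$ have size $M\ge1$, and put $\zeta=\langle\min\{Z_B,M-Z_B\}\rangle_i/M$. Then
\begin{equation}\label{eq:tradeoff}
 b_i\le1-2\zeta+M^{-1/2},\qquad
 \E_{\nu_i}\log\frac M{|\cS\cap B|+1}\le1+\frac{11}3\,\zeta.
\end{equation}
\end{lemma}
\begin{proof}
Take $N=M+1$ independent fair signs $y_0,\dots,y_M$, and let $G$ be the event that at most $z$ of them equal $-1$. Write $\theta=\theta_M(z)$. Conditioning on $y_0$ gives $\P(G)=\beta_M(z)/(2\theta)$ and
\[
 \E[y_0\mid G]=\theta,\qquad \E[y_0y_1\mid G]=\theta(1-2z/M).
\]
The conditional variance of $\sum_jy_j$ is nonnegative, so by symmetry
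\[
 N^2\theta^2\le N+N^2\theta(1-2z/M)_+.
\]
It follows that $\theta_M(z)\le(1-2z/M)_++N^{-1/2}$. Averaging at $z=Z_B$ proves the first bound.

For the second, we claim that
\begin{equation}\label{eq:linear}
 \beta_q(z)\le2^{-q}+\frac{2\lambda_qz}q\qquad(0\le z\le q),
\end{equation}
where $\lambda_1=0$, $\lambda_2=\frac14$, $\lambda_3=\lambda_4=\frac38$, and $\lambda_q=qc_q/(q-2)$ for $q\ge5$. For $q\le4$ this is checked directly. Let $q\ge5$. For $1\le z\le(q-3)/2$ we have $z(q-z)\ge(z+1)^2$, which says that $\beta_q(z+1)/(z+1)\ge\beta_q(z)/z$. So the maximum of $\beta_q(z)/z$ over $z\ge1$ is attained at some $z\ge(q-2)/2$, and it is at most $2c_q/(q-2)$. This proves \eqref{eq:linear}. By \eqref{eq:cq},
\begin{equation}\label{eq:lambdasum}
 \sum_{q\ge1}\frac{\lambda_q}q
 \le\sum_{q\ge1}\frac{c_q}q-\frac58+c_5\sum_{q\ge5}\left(\frac1{q-2}-\frac1q\right)
 =\ln2+\frac{107}{192}<\frac{11}6\ln2.
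\end{equation}

Let $R_q$ be a uniformly random $q$-element subset of $B$. For a fixed point, the mean of $Z_{R_q}/q$ is $Z_B/M$. Since $\beta_q(z)=\beta_q(q-z)$, we may apply \eqref{eq:linear} to whichever sign is rarer in $B$ at that point. Together with \eqref{eq:layeravoid}, this gives
\begin{equation}\label{eq:randomR}
 \E\,\nu_i(\cS\cap R_q=\varnothing)\le2^{-q}+2\lambda_q\zeta.
\end{equation}
For $0\le\kappa\le M$, the expansion $(1-t)^\kappa=\sum_q\binom{M-\kappa}qt^q(1-t)^{M-q}$ gives
\[
 \ln\frac M{\kappa+1}\le\sum_{j=\kappa+1}^M\frac1j
 =\int_0^1\frac{(1-t)^\kappa-(1-t)^M}t\,dt
 =\sum_{q=1}^M\frac1q\binom{M-\kappa}q\Big/\binom Mq.
\]
When $\kappa=|\cS\cap B|$, the last ratio is the probability that $R_q$ avoids $\cS$. By \eqref{eq:randomR} and \eqref{eq:lambdasum}, the $\nu_i$-mean of the right side is at most $(1+\frac{11}3\zeta)\ln2$.
\end{proof}

\section{The constants on the uniform cube}\label{sec:constants}

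\subsection{A reference measure built from gaps}

For $i\in S$, let $g_i(S)=i-\max\bigl(\{0\}\cup(S\cap[i-1])\bigr)$. A set is determined by its sequence of gaps. For $S\ne\varnothing$ put
\[
 Q(S)=\frac16\left(\frac67\right)^{|S|}\prod_{i\in S}3^{-1-\lfloor\log g_i(S)\rfloor}.
\]
Its total mass is at most $1$, since $\sum_{g\ge1}3^{-1-\lfloor\log g\rfloor}=1$ and $\sum_{r\ge1}(6/7)^r=6$.

Let $\ell=\ell(i)=\lfloor\log i\rfloor$. For $1\le k\le\ell$, let $t_{ik}=\nu_i(g_i(\cS)\ge2^k)$. This is the probability of avoiding the $2^k-1$ coordinates immediately before $i$, so $t_{ik}\le c_{2^k-1}$. Also, by \eqref{eq:sperner},
\[
 v=\sum_i\P(\min\cS=i)\le\sum_i\alpha_ic_{i-1}\le\sum_i\alpha_ic_{2^{\ell(i)}-1}.
\]
The coefficient of $v$ produced by Lemma~\ref{lem:gibbs} is $\log6-\log(4/e)<2.03$. With \eqref{eq:iso}, that lemma therefore gives $\HH(f)\le\sum_i\alpha_iC_i$, where
\[
 C_i=2b_i+\log\frac72+(\log3)\sum_{k=1}^\ell t_{ik}+2.03\,c_{2^\ell-1}.
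\]
We show that $C_i<6$, using $\log(7/2)<1.808$ and $\log3<1.585$.

For $\ell=0,1,2$, the values $c_0=1$, $c_1=\frac12$, $c_3=\frac38$ and the bound $b_i\le1$ give $C_i<5.84$, $5.62$ and $5.96$, respectively.

For $\ell\ge3$ we use
\begin{equation}\label{eq:smallq}
 \beta_q(z)\le2^{-q}+\tfrac58\bigl(1-\theta_q(z)\bigr)\qquad(q=3,7).
\end{equation}
At $z=0$ this is an equality. For $q=3$ and $z\ge1$, we have $\beta_3(z)\le3/8$ and $\theta_3(z)\le3/5$. For $q=7$, we have $\beta_7(1)=7/128$ and $\theta_7(1)=7/9$, while $\beta_7(z)\le35/128$ and $\theta_7(z)\le21/37$ for $z\ge2$. These values prove \eqref{eq:smallq}. By \eqref{eq:layeravoid} and the definition of $b_i$,
\[
 t_{i2}+t_{i3}\le\frac{17}{128}+\frac54(1-b_i).
\]
Since $\frac54\log3<2$ and $t_{i1}\le\frac12$, it follows that
\[
 2b_i+\log\frac72+(\log3)(t_{i1}+t_{i2}+t_{i3})\le2+\log\frac72+\frac{81}{128}\log3<4.82.
\]
By \eqref{eq:cq}, $c_{2^k-1}\le0.8\cdot2^{-k/2}$. Also $2.03\cdot2^{-\ell/2}<(\log3)\sum_{k>\ell}2^{-k/2}$. The remaining terms of $C_i$ thus add up to at most $0.8(\log3)\sum_{k\ge4}2^{-k/2}<1.09$. Hence $C_i<5.91$, and we have proved
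\begin{equation}\label{eq:sixI}
 \HH(f)\le6\,\I(f)\qquad\text{for every regular }f.
\end{equation}

\subsection{A coordinate of influence above one half}

Lemma~\ref{lem:antichain} with $R=\{1\}$ gives $\alpha_i\le1/2$ for $i\ge2$. So \eqref{eq:sixI} is \eqref{eq:six} unless $\eps=1-\alpha_1<1/2$. In that case let $f_+$ and $f_-$ be the two restrictions of $x_1$. They are regular, and $\D(f)=\eps+\frac12(\I(f_+)+\I(f_-))$. By \eqref{eq:sixI}, it suffices to show that
\[
 X:=\HH(f)-\tfrac12\bigl(\HH(f_+)+\HH(f_-)\bigr)\le6\eps.
\]

We have $X=(\log e)\sum_{T\not\ni1}\Psi\bigl(\wh f(T),\wh{d_1f}(T)\bigr)$, where
\[
 \Psi(a,d)=\tfrac12\bigl[\psi(a+d)+\psi(a-d)\bigr]-\psi(a)-\psi(d).
\]
Put $s=a^2+d^2$. The first term is at most $s\ln(2s)$, because $(a\pm d)^2\le2s$. Convexity of $t\ln t$ gives $\psi(a)+\psi(d)\ge s\ln(s/2)$. Thus $(\log e)\Psi(a,d)\le2s$.

Now let $a=|\wh f(\varnothing)|$, and note that $a\le\eps$. The nonempty sets $T$ contribute at most $2(1-a^2-\alpha_1^2)\le4\eps-4a^2$ to $X$. For the empty set, use the symmetry of $\Psi$, Lemma~\ref{lem:taylor} with a fair sign $\xi$, and $\alpha_1+a\le1$. They give $\Psi(a,\alpha_1)\le a^2(3+2\ln(1/a))$, read as zero when $a=0$. Therefore
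\[
 X\le4\eps+a\left[(3\log e-4)a+2a\log\frac1a\right]\le4\eps+\eps(0.17+1.07)\le6\eps.
\]
This proves \eqref{eq:six}.

\subsection{The optimal leading constant}

Fix $M\ge1$. After appending irrelevant coordinates, divide $[n]$ into consecutive blocks $B_1,B_2,\dots$ of length $M$. For a set $S$ put $\kappa_k=|S\cap B_k|$. Let $k_1<\dots<k_N$ be the indices of the blocks that it meets, and let $k_0=0$. The function
\[
 Q(S)=\prod_{j=1}^N\left[4M(k_j-k_{j-1})^2\binom M{\kappa_{k_j}}\right]^{-1}
\]
has mass at most $2^{-N}$ on the sets meeting exactly $N$ blocks. Lemma~\ref{lem:gibbs} gives, with all statistics evaluated at $\cS$,
\begin{equation}\label{eq:blockcode}
 \HH(f)\le2\I_0+\log(4M)\,\E N+2\,\E\sum_{j=1}^N\log(k_j-k_{j-1})+\sum_k\E\log\binom M{\kappa_k}.
\end{equation}
All implied constants below are absolute.

\emph{Step 1: naming the blocks.} Let $k\ge2$. By \eqref{eq:sperner}, the $r$th coordinate of $B_k$ is the first element of $\cS\cap B_k$ with probability at most $c_{r-1}$ times its influence. That influence is at most the average influence on $B_{k-1}$. Since $\sum_{r\le M}c_{r-1}\le2\sqrt M$, we get $\E N\le v+2\I/\sqrt M$.

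If $k_j-k_{j-1}>s\ge1$, then $\cS$ contains an element $i$ of $B_{k_j}$ and avoids the $s$ blocks before it. By \eqref{eq:sperner} again,
\[
 \E\sum_j\log(k_j-k_{j-1})\le\sum_i\alpha_i\sum_{s\ge1}c_{sM}\log\left(1+\frac1s\right)=O\bigl(\I/\sqrt M\bigr).
\]

For the last term in \eqref{eq:blockcode} we use the standard bound
\[
 \log\binom M\kappa\le\kappa\log\frac M\kappa+(M-\kappa)\log\frac M{M-\kappa}
\]
and estimate the two summands separately.

\emph{Step 2: the occupied positions.} For $i\in B_k$ with $k\ge2$, let $\zeta_i$ be the parameter of Lemma~\ref{lem:tradeoff} for $B=B_{k-1}$. Put $\zeta_i=0$ on $B_1$, and let $Z=\sum_i\alpha_i\zeta_i$. For $k\ge2$, the inequality $\ln t\le t-1$ gives
\[
 \kappa_k\ln\frac M{\kappa_k}\le\kappa_k\ln\frac M{\kappa_{k-1}+1}+\kappa_{k-1}-\kappa_k+\mathbf1[\kappa_k>0].
\]
This also holds when $\kappa_k=0$. The differences $\kappa_{k-1}-\kappa_k$ sum to at most $\kappa_1$. Both $\kappa_1$ and $\kappa_1\ln(M/\kappa_1)$ have mean at most $Mv$. For any function $\varphi$ of the spectral sample, $\E[\kappa_k\varphi]=\sum_{i\in B_k}\alpha_i\E_{\nu_i}\varphi$. The second bound in \eqref{eq:tradeoff} therefore gives
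\[
 \sum_k\E\left[\kappa_k\log\frac M{\kappa_k}\right]\le\I+\frac{11}3Z+O\bigl(Mv+\I/\sqrt M\bigr).
\]

\emph{Step 3: the empty positions.} The function
\[
 \frac{1-x}x\ln\frac1{1-x}=1-\sum_{r\ge1}\frac{x^r}{r(r+1)}
\]
is concave on $[0,1]$. Its tangent at $1/2$ is $\ln2+c(\frac12-x)$, where $c=4\ln2-2>0$. Thus
\[
 (M-\kappa)\ln\frac M{M-\kappa}\le\kappa\ln2+c\,\kappa\left(\frac12-\frac\kappa M\right).
\]
Let $a_1\ge\dots\ge a_M$ be the influences on $B_k$. By \eqref{eq:sperner}, $\nu_i(j\in\cS)\ge1/2$ for $j<i$. Hence $\E\kappa_k^2\ge\sum_rra_r$, and
\[
 \E\left[\kappa_k\left(\frac12-\frac{\kappa_k}M\right)\right]
 \le\sum_{r=1}^Ma_r\left(\frac12-\frac rM\right)\le M(a_1-a_M).
\]
The last step uses $\sum_r(\frac12-\frac rM)<0$. The differences $a_1-a_M$ sum over the blocks to at most $\alpha_1\le v$. Consequently,
\[
 \sum_k\E\left[(M-\kappa_k)\log\frac M{M-\kappa_k}\right]\le\I+O(Mv).
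\]

\emph{Step 4: conclusion.} By \eqref{eq:iso} and the first bound in \eqref{eq:tradeoff},
\[
 2Z\le\I-\I_0+\I/\sqrt M.
\]
Substituting this and Steps 1--3 in \eqref{eq:blockcode}, we obtain
\[
 \HH(f)\le2\I_0+2\I+\frac{11}6(\I-\I_0)+O\left(Mv+\frac{\I\log(2M)}{\sqrt M}\right).
\]
The main terms equal $4\I-(\I-\I_0)/6$. The choice $M=\lceil(\I/v)^{2/3}\rceil$ proves \eqref{eq:four}.

Finally, the conjunction of $n$ bits has $\I=n2^{1-n}$, $v\le2^{2-n}$, and $2^n-1$ nonconstant Fourier coefficients of absolute value $2^{1-n}$. So $\I/v\ge n/2$ and
\[
 \frac{\HH}{\I}\ge\frac{(2^n-1)\,4^{1-n}(2n-2)}{n2^{1-n}}\longrightarrow4.
\]
This well-known example \cite{Hod17} shows that the coefficient $4$ is optimal, and completes the proof of Theorem~\ref{thm:B}.

\section{Further consequences and questions}\label{sec:further}

\subsection{Signs of multilinear forms}

The bound \eqref{eq:sixI} extends to functions that are regular in each of several blocks separately.

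\begin{corollary}
Divide $[n]$ into $d$ blocks, and suppose that $f$ becomes regular whenever all blocks but one are fixed. On the uniform cube,
\[
 \HH(f)\le\bigl(6+3\lceil\log d\rceil\bigr)\I(f).
\]
This applies to the sign of any real polynomial whose monomials contain at most one variable from each block.
\end{corollary}
\begin{proof}
The case $d=1$ is \eqref{eq:sixI}. For $d\ge2$, divide $[n]$ into two sets $V$ and $W$, each a union of at most $\lceil d/2\rceil$ blocks. Let $f_V$ be the function on $V$ obtained by fixing the coordinates of $W$ at a uniformly random point $y$, and define $f_W$ symmetrically. For $T\subseteq V$, the coefficient $g_T(y)=\wh{f_V}(T)$ satisfies $\E g_T^2=\P(\cS\cap V=T)$ and $\wh{g_T}(U)=\wh f(T\cup U)$. The logarithmic Sobolev inequality \cite{Gross75} states that every real function $g$ on the uniform cube satisfies
\[
 \E[g^2\ln g^2]-\E g^2\ln\E g^2\le2\sum_U|U|\wh g(U)^2.
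\]
Summing it over the functions $g_T$ shows that the entropy of $\cS\cap V$ is at most $\E\HH(f_V)+2(\log e)\E|\cS\cap W|$. Add the symmetric bound and use subadditivity of entropy to get
\[
 \HH(f)\le\E\HH(f_V)+\E\HH(f_W)+3\,\I(f).
\]
Since $\E\I(f_V)+\E\I(f_W)=\I(f)$, the result follows by induction on $\lceil\log d\rceil$.
\end{proof}

\subsection{The exact constants}

We do not know whether $\HH(f)\le4\,\I(f)$ holds for every regular function, with no error term. Since $\I_0$ is bounded, \eqref{eq:four} proves it whenever $\I(f)$ exceeds an absolute constant. More generally, a counterexample would have to satisfy
\[
 \I-\I_0=O\bigl(\I^{2/3}v^{1/3}\log(2\I/v)\bigr).
\]

Under product measures, the best FEI+ constant for threshold functions lies between $2+4/\ln2$ and $14$, and we do not know whether the lower value is correct. The FEI conjecture itself remains open. It would follow from Proposition~\ref{prop:criterion} if weights satisfying \eqref{eq:hit} and \eqref{eq:budget}, with absolute constants, could be found for all Boolean functions.

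\end{document}
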